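# Hong's problem on the minimum spectral radius: a solution for all large average degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1993 Hong asked whether a connected graph with $n$ vertices, $m$ edges and smallest possible spectral radius must have maximum and minimum degree differing by at most one. This was known only for special pairs $(n,m)$. We prove it whenever $m\ge 10^4n$, and also whenever $m\le 6n/5$. This covers all but $O(n)$ of the roughly $n^2/2$ possible values of $m$. For the remaining values we show that the two degrees differ by at most an absolute constant.

## 1. Introduction

Graphs are finite and simple, with at least two vertices. We write $\lambda(G)$ for the spectral radius of the adjacency matrix $A(G)$, $d_u$ for the degree of $u$, and $\Delta,\delta$ for the maximum and minimum degree. A *minimizer* is a graph of smallest spectral radius among the connected graphs with $n$ vertices and $m$ edges.

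**Problem (Hong [6]; see also [7, Problem 5]).** Does every minimizer satisfy $\Delta-\delta\le1$?

### Previous results

The answer was known to be positive in the following cases.

* $m=n-1$ (Collatz and Sinogowitz [4]) and $m=n+1$ (Simić [9]).
* $n\mid 2m$. Here the minimizers are regular, because $\lambda\ge 2m/n$ with equality only for regular graphs.
* $m\ge\binom{n-1}{2}-2$, $m=n^2/4-1$ and $m=n^2/3-1$ (Cioabă, Gupta and Marques [3]).
* The pairs $(n,m)$ for which a connected simple graph attains the optimum of the weighted relaxation (Ben-Shimon, Eisner and Hoory [2], July 2026). This requires a divisibility condition. The number of values of $m$ for which a simple graph attains that optimum is $\Theta(n\log n)$ on average over $n$.

As noted in [2], these results leave the problem open for most pairs $(n,m)$.

### New results

**Theorem 1.** *Let $G$ be a minimizer with $n$ vertices and $m$ edges.*

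*(a) If $m\ge10^4n$, then $\Delta-\delta\le1$.*

*(b) If $m\le 6n/5$, then $\Delta-\delta\le1$.*

*(c) For all $n$ and $m$, we have $\Delta<\frac92\delta$ and $\Delta-\delta<33000$.*

Part (a) is the main result. We do not settle the exact question in the range $6n/5<m<10^4n$, and we have not optimized the constant $10^4$.

Part (a) follows from a stronger local statement. Call a connected graph $G$ *stable* if there is no connected graph $G'$, with the same vertex set and the same number of edges, such that $\lambda(G')<\lambda(G)$ and $G'-U=G-U$ for some set $U$ of at most four vertices. Every minimizer is stable.

**Theorem 2.** *Every stable graph with $\lambda\ge20000$ satisfies $\Delta-\delta\le1$.*

### Method

Our approach resembles the method that Zhai, Lin and Shu [10] use to maximize the spectral radius at fixed size. They work at a vertex where the Perron vector is extremal, read the eigenvalue equations there as a weighted count of edges, and force the local structure by switchings that preserve the size.

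For minimization we work at an edge where the *ratio* of Perron coordinates is extremal. A Rayleigh quotient cannot show that a switching lowers $\lambda$, so we let each edge carry its two Perron ratios with it when it is moved. This kind of upper bound is the graph case of the weighted incidence matrices of Lu and Man [8].

Resetting the ratios on the extremal edge to $1$ produces a small gain. If $\Delta-\delta\ge2$, the neighbourhoods of three or four vertices can be mixed so that the gain is usable, up to a bounded rounding error. One of these vertices is chosen so that its edges absorb the error. That choice uses the trace argument behind Foster's theorem [5], and the rounding follows Beck and Fiala [1].

## 2. Weightings and a switching lemma

A *weighting* of a graph $H$ assigns to each edge $uz$ two positive numbers $w(u,z)$ and $w(z,u)$ with product $1$. The *load* of $u$ is $L(u)=\sum_{z\in N_H(u)}w(u,z)$. Expanding the squares gives, for every real $\lambda$ and every $f\in\mathbb R^{V(H)}$,

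$$
f^{T}(\lambda I-A(H))f=\sum_u(\lambda-L(u))f_u^2+\sum_{uz\in E(H)}\Big(\sqrt{w(u,z)}\,f_u-\sqrt{w(z,u)}\,f_z\Big)^2. \tag{1}
$$

Suppose $H$ is connected, all loads are at most $\lambda$, and some load is smaller than $\lambda$. Applying (1) to the Perron vector of $H$ then shows that $\lambda(H)<\lambda$.

When an edge $uz$ is replaced by $u'z$, we say that it *keeps its weights* if the new $w(u',z),w(z,u')$ equal the old $w(u,z),w(z,u)$. This does not change the load of $z$.

From now on $G=(V,E)$ is a stable graph, $\lambda=\lambda(G)$, and $x$ is a positive Perron vector. Put $\rho(u,z)=x_z/x_u$ if $uz\in E$, and $\rho(u,z)=0$ otherwise. The eigenvalue equation says that $\rho$ is a weighting in which every load is $\lambda$:

$$
\sum_z\rho(u,z)=\lambda\qquad(u\in V). \tag{2}
$$

Let $r=\max\rho(u,z)$. All weights lie in $[1/r,r]$, so

$$
\lambda/r\le d_u\le r\lambda\qquad(u\in V). \tag{3}
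$$

In particular $r>1$ if $G$ is not regular. Call an edge *steepest* if its weights are $r$ and $1/r$.

**Lemma 3.** *Let $ab$ be an edge with $s=x_a/x_b>1$. For $z\notin\{a,b\}$ put $\gamma_z=\rho(a,z)-\rho(b,z)$. Then $\sum_z\gamma_z=s-1/s$, and no set $Z\subseteq V\setminus\{a,b\}$ satisfies*

$$0<\sum_{z\in Z}\gamma_z<s-1/s.$$

*Proof.* By (2), $\sum_z\gamma_z=(\lambda-1/s)-(\lambda-s)=s-1/s$.

Suppose that $\gamma=\sum_{z\in Z}\gamma_z$ lies in $(0,s-1/s)$. For each $z\in Z$, simultaneously replace $az$ by $bz$ and $bz$ by $az$, whenever these edges are present. All edges keep their weights. The resulting graph $G'$ is simple and has the same number of edges. It is connected, because contracting $ab$ gives the same graph in $G$ and in $G'$.

Apart from the edge $ab$, the loads of $a$ and $b$ are now $\lambda-1/s-\gamma$ and $\lambda-s+\gamma$. Set $w(a,b)=1/s+\gamma$ and $w(b,a)=1/w(a,b)$. Since

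$$(1/s+\gamma)(s-\gamma)=1+\gamma(s-1/s-\gamma)>1,$$

we have $w(b,a)<s-\gamma$. So $b$ has load less than $\lambda$, and every other load equals $\lambda$. Hence $\lambda(G')<\lambda$, contradicting stability. ∎

In this lemma $\gamma_z<0$ whenever $z$ is adjacent to $b$, because $x_a>x_b$. Thus $\gamma_z>0$ exactly when $z\in N(a)\setminus N[b]$, and then $\gamma_z=x_z/x_a$.

## 3. The steepest edges

**Lemma 4.** $r<3/\sqrt2$.

*Proof.* Suppose $r\ge3/\sqrt2$. We construct an infinite walk $p_0,p_1,\dots$ whose ratios $s_i=x_{p_i}/x_{p_{i-1}}$ satisfy, for all $i\ge1$,

$$s_i>\sqrt2,\qquad p_{i+1}\notin N[p_{i-1}],\qquad s_{i+1}+1/s_i\ge r .$$

This is impossible in a finite graph, since $x$ strictly increases along the walk.

Start with a steepest edge, so that $s_1=r$. Given $p_0,\dots,p_i$, apply Lemma 3 with $a=p_i$ and $b=p_{i-1}$. Some $z$ has $\gamma_z>0$, and we put $p_{i+1}=z$. Then $p_{i+1}\in N(p_i)\setminus N[p_{i-1}]$, and taking $Z=\{z\}$ gives

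$$s_{i+1}=\gamma_z\ge s_i-1/s_i.$$

For $i=1$ this says $s_2+1/s_1\ge r$.

For $i\ge2$, the vertex $p_{i-2}$ is adjacent to $b$ but not to $a$, so $\gamma_{p_{i-2}}=-1/s_{i-1}$. The sum over $Z=\{z,p_{i-2}\}$ is

$$s_{i+1}-1/s_{i-1}\ge s_i-1/s_i-1/s_{i-1}>0,$$

because $s_i,s_{i-1}>\sqrt2$. By Lemma 3 this sum is at least $s_i-1/s_i$. Therefore $s_{i+1}+1/s_i\ge s_i+1/s_{i-1}\ge r$.

In both cases $s_{i+1}\ge r-1/s_i>\sqrt2$, so the construction continues. ∎

**Lemma 5.** *If $G$ is not regular, then some steepest edge has ends of different degrees.*

*Proof.* Let $ab$ be a steepest edge with $x_a=rx_b$ and $d_a=d_b$. We show that every edge meeting $\{a,b\}$ is steepest. If the lemma failed, connectivity would then make all edges steepest, and $G$ would be regular.

Put $D=r-1/r$, $N_a=N(a)\setminus N[b]$ and $N_b=N(b)\setminus N[a]$. Then $|N_a|=|N_b|$. A common neighbour $y$ of $a$ and $b$ has

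$$\gamma_y=-(1-1/r)\rho(b,y)\in[-(r-1),0)\subset(-D,0).$$

Pair $N_a$ with $N_b$ arbitrarily. Since $\sum_z\gamma_z=D>0$, some pair $z\in N_a$, $z'\in N_b$ has

$$\gamma_z+\gamma_{z'}=\rho(a,z)-\rho(b,z')>0.$$

This number is at most $D$, so it equals $D$ by Lemma 3. Hence $\rho(a,z)=r$ and $\rho(b,z')=1/r$.

There is no common neighbour $y$, since $Z=\{y,z,z'\}$ would contradict Lemma 3. For $y\in N_a$, the sum over $\{y,z'\}$ is $\rho(a,y)-1/r\in[0,D]$. It must be $0$ or $D$, so $ay$ is steepest. For $y\in N_b$, the sum over $\{z,y\}$ is $r-\rho(b,y)\in[0,D]$, so $by$ is steepest in the same way. ∎

## 4. Three tools

The first tool is where a degree difference of at least two is needed.

**Lemma 6.** *Let $S$ consist of two or three vertices with distinct degrees, the largest and smallest of which differ by $\ell\ge2$. Let $v\notin S$, $U=S\cup\{v\}$, $k=|U|$ and $d=(d_u)_{u\in U}$. There is a doubly stochastic $U\times U$ matrix $P$ such that*

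* *$P_{uv}=1/k$ for all $u\in U$;*
* *the entries of $t=Pd$ are integers, any two of which differ by at most one.*

*Proof.* Let $\mu$ be the mean of the entries of $d$. Choose an integer vector $t$ with mean $\mu$ whose entries differ by at most one, and put $\tau=t-\mu\mathbf 1$. The entries of $\tau$ sum to zero, and $|\tau_u|\le(k-1)/k$.

It suffices to find $\eta\in\mathbb R^U$ with

$$\eta_v=0,\qquad \sum_u\eta_u=0,\qquad \sum_u\eta_ud_u=1,\qquad \tau_u\eta_{u'}\ge-1/k\quad(u,u'\in U).$$

Then $P_{uu'}=1/k+\tau_u\eta_{u'}$ has all the required properties.

If $\ell\ge k-1$, let $\eta$ be $1/\ell$ at the vertex of $S$ of largest degree, $-1/\ell$ at the one of smallest degree, and $0$ elsewhere.

Otherwise $k=4$, and the degrees in $S$ are three consecutive integers. List $S$ by increasing degree and choose $\eta$ as follows.

| fractional part of $\mu$ | entries of $\tau$ | $\eta$ on $S$ |
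|---|---|---|
| $0$ or $1/2$ | $0$ or $\pm1/2$ | $(-1/2,\ 0,\ 1/2)$ |
| $1/4$ | $3/4,\ -1/4$ | $(-1/3,\ -1/3,\ 2/3)$ |
| $3/4$ | $1/4,\ -3/4$ | $(-2/3,\ 1/3,\ 1/3)$ |

In each row the four conditions hold. ∎

The second tool finds the vertex that will absorb the rounding error. Norms without a subscript are Euclidean.

**Lemma 7.** *Let $S\subset V$ with $|S|\le3$, let $F=G-S$, and suppose $\lambda>3r$. There is a vertex $v$ of $F$ with the following property. Put $N=N_F(v)$ and $\varphi=(\sqrt{\rho(v,z)})_{z\in N}$. Orient the edges of $F$ so that those at $v$ point away from $v$, and define $B:\mathbb R^{V(F)}\to\mathbb R^{E(F)}$ by*

$$(Bg)_{y\to z}=\sqrt{\rho(y,z)}\,g_y-\sqrt{\rho(z,y)}\,g_z .$$

*Identify $\mathbb R^N$ with the vectors supported on the edges at $v$. Then there is a subspace $W\subseteq\mathbb R^N$, with $\varphi\in W$ and $\dim W\le10$, such that*

$$\|\beta+Bg\|^2\ge\tfrac9{10}\operatorname{dist}(\beta,W)^2\qquad\text{for all }\beta\in\mathbb R^N,\ g\in\mathbb R^{V(F)}.$$

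*Proof.* First orient $F$ arbitrarily, and let $\Pi$ be the orthogonal projection onto the image of $B$. Its diagonal entries do not depend on the orientation. The restriction of $x$ lies in the kernel of $B$, so

$$\sum_{v\in V(F)}\ \sum_{e\ni v}\Pi_{ee}=2\operatorname{rank}B<2|V(F)|.$$

Choose $v$ with $\sum_{e\ni v}\Pi_{ee}<2$, and reorient as in the statement. By (3), $d_v>3$, so $N$ is nonempty.

Let $Y$ be the principal submatrix of $\Pi$ on the edges at $v$. Its eigenvalues lie in $[0,1]$ and their sum is less than $2$. The vector $\varphi$ is the image under $B$ of the indicator vector of $v$, so $Y\varphi=\varphi$.

Let $W$ be spanned by the eigenvectors of $Y$ with eigenvalue at least $1/10$. Then $\varphi\in W$, and $1+(\dim W-1)/10<2$ gives $\dim W\le10$. Finally,

$$\|\beta+Bg\|^2\ge\|(I-\Pi)\beta\|^2=\beta^T(I-Y)\beta\ge\tfrac9{10}\operatorname{dist}(\beta,W)^2 .\qquad∎$$

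The third tool is a standard rounding argument. Call a doubly stochastic matrix *fractional* if it is not a permutation matrix.

**Lemma 8.** *Let $(X^z)$ be a finite family of doubly stochastic matrices, and fix $q$ real linear functions of the family. By changing only fractional members, one can obtain a family of doubly stochastic matrices that has the same $q$ values and at most $q$ fractional members.*

*Proof.* Keep the permutation members fixed. The families with the prescribed values form a nonempty polytope. Take an extreme point of it.

By Birkhoff's theorem, the extreme points of the set of doubly stochastic matrices are the permutation matrices. So for each fractional $X^z$ there is $E^z\ne0$ such that both $X^z\pm E^z$ are doubly stochastic. If there were more than $q$ fractional members, a nonzero linear combination of these directions would preserve all $q$ values. A small multiple of it could be both added and subtracted, contradicting extremality. ∎

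## 5. Proof of Theorem 2

Suppose that $G$ is stable, $\lambda\ge20000$ and $\Delta-\delta\ge2$. Put $\varepsilon=r-1>0$. By Lemma 4, $r<2.13$. Every weight of $G$ differs from $1$ by at most $\varepsilon$.

By Lemma 5 there is a steepest edge $ab$ with $d_a\ne d_b$. If $|d_a-d_b|\ge2$, let $S=\{a,b\}$. Otherwise some vertex $c$ has degree outside $\{d_a,d_b\}$, and we let $S=\{a,b,c\}$.

Take $F,v,N,\varphi,B,W$ from Lemma 7, and then $U,k,d,P,t$ from Lemma 6. Thus $k\le4$. Put $\Omega=V\setminus U$, so that $N\subseteq\Omega$. We will rearrange the edges meeting $U$ to obtain a connected graph of smaller spectral radius.

We write $e_u$ for the standard basis vectors of $\mathbb R^U$. We use repeatedly that doubly stochastic matrices preserve coordinate sums and do not increase the $\ell^1$ or $\ell^2$ norm.

### Step 1. Rounding the matrix $P$

For $z\in\Omega$, let $\alpha^z\in\{0,1\}^U$ be the indicator vector of $N_G(z)\cap U$, and put $\kappa^z_u=\rho(u,z)-\alpha^z_u$. Let $\alpha^0$ be the degree vector of $G[U]$, and put

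$$\kappa^0_u=\sum_{u'\in N_G(u)\cap U}(\rho(u,u')-1).$$

Then $\|\kappa^z\|\le2\varepsilon$ and $\|\kappa^0\|\le6\varepsilon$. With $\alpha=\sum_{z\in\Omega}\alpha^z$ and $\kappa=\sum_{z\in\Omega}\kappa^z$, we have $d=\alpha+\alpha^0$, and (2) reads $\lambda\mathbf 1=d+\kappa+\kappa^0$. Applying $P$ gives

$$
t=P\alpha+P\alpha^0,\qquad \lambda\mathbf 1=t+P\kappa+P\kappa^0. \tag{4}
$$

Since the steepest edge $ab$ lies in $G[U]$,

$$
\sum_{u\in U}\kappa^0_u=\sum_{uu'\in E(G[U])}\big(\rho(u,u')+\rho(u',u)-2\big)\ge r+\frac1r-2=\frac{\varepsilon^2}{r}. \tag{5}
$$

Consider the following conditions on a family $(X^z)_{z\in\Omega}$ of doubly stochastic $U\times U$ matrices:

$$\sum_{z\in\Omega}X^z\alpha^z=P\alpha, \tag{6}$$

$$\sum_{z\in\Omega}X^z\kappa^z=P\kappa, \tag{7}$$

$$\sum_{z\in N}\psi_z\varphi_z\,X^ze_v=\frac{\langle\psi,\varphi\rangle}{k}\,\mathbf 1\qquad\text{for all }\psi\in W. \tag{8}$$

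They all hold when every $X^z$ equals $P$. Using a basis of $W$, they amount to at most $12$ equations in $\mathbb R^U$. In each equation the coordinate sums of the two sides agree automatically, so each imposes at most three scalar conditions.

Starting from $X^z=P$, apply Lemma 8 three times.

1. Preserve (6), (7) and (8). This gives a family $X_1$ with at most $36$ fractional members.
2. From $X_1$, preserve (6) and (7). This gives $X_2$ with at most $6$ fractional members.
3. From $X_2$, preserve (6). This gives $X_3$ with at most $3$ fractional members.

Replace the remaining fractional members by the identity. We obtain a family $(Q^z)$ of permutation matrices that differs from $X_1$, $X_2$ and $X_3$ in at most $36$, $6$ and $3$ members, respectively.

For doubly stochastic $X,X'$ we have $\|(X-X')\kappa^z\|\le4\varepsilon$, and

$$\|(X-X')\alpha^z\|_1=\|(X-X')(\alpha^z-\tfrac12\mathbf 1)\|_1\le4.$$

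Comparing $Q$ with $X_3$ and with $X_2$ therefore gives

$$
\Big\|\sum_zQ^z\alpha^z-P\alpha\Big\|_1\le12,\qquad \Big\|\sum_zQ^z\kappa^z-P\kappa\Big\|\le24\varepsilon. \tag{9}
$$

### Step 2. The new graph

Simultaneously replace every edge $uz$ with $u\in U$ and $z\in\Omega$ by $u'z$, where $Q^ze_u=e_{u'}$. These edges keep their weights. The edges inside $U$ stay in place and receive weight $1$ in both directions. Edges inside $\Omega$ are untouched. The graph is still simple, because each $Q^z$ is a permutation matrix.

The degree vector on $U$ is now $d'=\sum_zQ^z\alpha^z+\alpha^0$, and it has the same sum as $t$. Degrees in a graph on at most four vertices differ by at most two, so $\|\alpha^0-P\alpha^0\|_1\le8$. By (4) and (9), $\|d'-t\|_1\le20$.

We now correct the degrees. While the current degree vector $d'$ differs from $t$, choose $u,u'\in U$ with $d'_u>t_u$ and $d'_{u'}<t_{u'}$. Then

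$$d'_u\ge t_u+1\ge t_{u'}>d'_{u'}.$$

So some vertex $y\ne u'$ is adjacent to $u$ but not to $u'$. Replace $uy$ by $u'y$, keeping its weights. This lowers $\|d'-t\|_1$ by two. An edge inside $U$ stays inside $U$, and an edge between $U$ and $\Omega$ keeps its end in $\Omega$.

After at most ten corrections we have a simple graph $G'$ with a weighting $w$. It has the same number of edges as $G$, it satisfies $G'-U=G-U$, and its degree vector on $U$ is $t$.

### Step 3. The new loads

Every vertex of $\Omega$ still has load $\lambda$. The load vector on $U$ is $t+\kappa'$, where

$$\kappa'_u=\sum_{z\in N_{G'}(u)\cap\Omega}(w(u,z)-1).$$

Before the corrections, $\kappa'$ was equal to $\sum_zQ^z\kappa^z$. Each correction preserves its coordinate sum and changes it by a vector of norm at most $\sqrt2\,\varepsilon$. So $\kappa'$ has the same sum as $\kappa$, and (9) gives $\|\kappa'-P\kappa\|\le(24+10\sqrt2)\varepsilon$.

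Let $\sigma_u=\lambda-L(u)$ for $u\in U$. By (4), $\sigma=P\kappa-\kappa'+P\kappa^0$. Put $C=44.2$, which exceeds $24+10\sqrt2+6$. Using (5), we obtain

$$
\sum_{u\in U}\sigma_u\ge\frac{\varepsilon^2}{r},\qquad \|\sigma\|\le C\varepsilon. \tag{10}
$$

### Step 4. The edges that come from $F$

For $z\in N$, the original edge $vz$ has become an edge $\pi(z)z$ of $G'$ with $\pi(z)\in U$, and it has its original weights. The other edges of $F$ are unchanged.

Call $z\in N$ *exceptional* if $X_1^ze_v\ne e_{\pi(z)}$. For an exceptional $z$, either $Q^z\ne X_1^z$ or this edge was moved in a correction. So there are at most $36+10=46$ exceptional vertices.

Let $f\in\mathbb R^V$. Write $\bar f$ for its mean on $U$, and put $h=(f_u-\bar f)_{u\in U}$. Let $\mathcal E(f)$ be the part of the edge sum in (1), for $G'$ and $w$, contributed by the edges that come from $F$. We claim that

$$
\mathcal E(f)\ge4230\,\|h\|^2. \tag{11}
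$$

Define $g$ on $V(F)$ by $g_v=\bar f$ and $g_z=f_z$ for $z\in\Omega$. Define $\beta_z=\varphi_zh_{\pi(z)}$ for $z\in N$. The term of the edge $\pi(z)z$ is

$$\Big(\sqrt{\rho(v,z)}\,f_{\pi(z)}-\sqrt{\rho(z,v)}\,f_z\Big)^2=\big(\beta_z+(Bg)_{v\to z}\big)^2 .$$

Hence $\mathcal E(f)=\|\beta+Bg\|^2\ge\frac9{10}\operatorname{dist}(\beta,W)^2$ by Lemma 7.

To bound $\|\beta\|$ from below, take $\psi=\varphi$ in (8). This gives

$$\sum_{z\in N}\varphi_z^2\sum_{u\in U}(X_1^z)_{uv}h_u^2=\frac{\|\varphi\|^2\|h\|^2}{k}.$$

The term of a non-exceptional $z$ is $\beta_z^2$. The term of an exceptional $z$ is at most $r\|h\|^2$. Also $\|\varphi\|^2\ge\lambda-3r$ by (2). Therefore

$$\|\beta\|^2\ge\Big(\frac{\lambda-3r}4-46r\Big)\|h\|^2.$$

To bound the projection of $\beta$ onto $W$, put $\beta^*_z=\varphi_z\sum_u(X_1^z)_{uv}h_u$. By (8) and $\sum_uh_u=0$, the vector $\beta^*$ is orthogonal to $W$. It agrees with $\beta$ at every non-exceptional $z$. At an exceptional $z$,

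$$(\beta_z-\beta_z^*)^2\le r\big(\max_u h_u-\min_u h_u\big)^2\le2r\|h\|^2.$$

So the projection of $\beta$ onto $W$ has squared norm at most $\|\beta-\beta^*\|^2\le92r\|h\|^2$. Combining the two bounds,

$$\operatorname{dist}(\beta,W)^2\ge(\lambda/4-139r)\|h\|^2\ge4700\,\|h\|^2.$$

This proves (11).

### Step 5. $G'$ is connected

The graph $G[\Omega]$ is unchanged, and every vertex of $\Omega$ has as many neighbours in $U$ as before. Since $G$ is connected, every component of $G'$ meets $U$.

Let $K$ be the vertex set of a component. Define $f_z=x_z$ for $z\in K\cap\Omega$, $f_u=x_v$ for $u\in K\cap U$, and $f=0$ outside $K$. Every term of $\mathcal E(f)$ vanishes. By (11), $f$ is constant on $U$, so $U\subseteq K$. Thus there is only one component.

### Step 6. $\lambda(G')<\lambda$

Let $f$ be a positive Perron vector of $G'$. By (1), (10) and (11),

$$
\begin{aligned}
f^T(\lambda I-A(G'))f&\ge\sum_{u\in U}\sigma_u(\bar f+h_u)^2+4230\|h\|^2\\
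&\ge\frac{\varepsilon^2}{r}\bar f^{\,2}-2C\varepsilon\bar f\,\|h\|-C\varepsilon\|h\|^2+4230\|h\|^2\\
&=\Big(\frac{\varepsilon\bar f}{\sqrt r}-C\sqrt r\,\|h\|\Big)^2+(4230-C^2r-C\varepsilon)\|h\|^2 .
\end{aligned}
$$

We have $C^2r+C\varepsilon<44.2^2\cdot2.13+44.2\cdot1.13<4212$. If $h\ne0$, the second term is positive. If $h=0$, the first term is positive. Hence $\lambda(G')<\lambda$, contradicting the stability of $G$. ∎

## 6. Proof of Theorem 1

**(a)** A minimizer is stable, and $\lambda\ge2m/n\ge20000$. Apply Theorem 2.

**(b)** For $m=n-1$ the minimizer is the path [4], and for $m=n$ it is the cycle. So let $j=m-n\ge1$. The hypothesis $m\le 6n/5$ says that $m\ge6j$.

Take a connected loopless cubic multigraph with $2j$ vertices. Replace its $3j$ edges by paths of length at least two and of total length $m$. The result is a connected simple graph $H$ with $n$ vertices and $m$ edges. Let $f$ be $1$ on its vertices of degree three and $2/\sqrt6$ elsewhere. Then $A(H)f\le\sqrt6\,f$ coordinatewise, so $\lambda\le\lambda(H)\le\sqrt6$.

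A minimizer with $m\ge n$ has no vertex of degree one [3, Lemma 3.2]. It therefore suffices to show that $\Delta\le3$.

Suppose $\Delta\ge4$. Then $G$ is not regular, since $2m/n<3$. By (3), $r\ge4/\sqrt6$, and hence $D=r-1/r>1$. By Lemma 5 there is an edge $ab$ with $x_a=rx_b$ and $d_a\ne d_b$.

By (2), $\lambda\ge r+(d_b-1)/r$. Since $r+2/r\ge2\sqrt2>\sqrt6$, we get $d_b=2$, and so $d_a\ge3$. The other neighbour $y$ of $b$ has

$$\rho(b,y)=\lambda-r\le2/\sqrt6<1.$$

Thus $x_a/x_y>r$, so $y$ is not adjacent to $a$.

Now apply Lemma 3 to $ab$. The only negative term is $\gamma_y>-1$. Each of the at least two neighbours $z\ne b$ of $a$ has $\gamma_z>0$, and hence $\gamma_z\ge D$. So $D=\sum_z\gamma_z>2D-1>D$, a contradiction.

**(c)** By (3) and Lemma 4, $\Delta/\delta\le r^2<9/2$ and $\Delta-\delta\le(r-1/r)\lambda<1.65\lambda$. If $\lambda<20000$, this is less than $33000$. Otherwise Theorem 2 gives $\Delta-\delta\le1$. ∎

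## References

1. J. Beck and T. Fiala, "Integer-making" theorems, *Discrete Appl. Math.* 3 (1981), 1–8.
2. S. Ben-Shimon, I. Eisner and S. Hoory, A new lower bound on the spectral radius of graphs with prescribed average degree, arXiv:2607.17895 (2026).
3. S. M. Cioabă, V. Gupta and C. Marques, On the minimum spectral radius of connected graphs of given order and size, arXiv:2405.15046 (2024).
4. L. Collatz and U. Sinogowitz, Spektren endlicher Grafen, *Abh. Math. Sem. Univ. Hamburg* 21 (1957), 63–77.
5. R. M. Foster, The average impedance of an electrical network, in *Reissner Anniversary Volume: Contributions to Applied Mechanics* (1949), 333–340.
6. Y. Hong, Bounds of eigenvalues of graphs, *Discrete Math.* 123 (1993), 65–74.
7. L. Liu and B. Ning, Unsolved problems in spectral graph theory, arXiv:2305.10290 (2023).
8. L. Lu and S. Man, Connected hypergraphs with small spectral radius, *Linear Algebra Appl.* 509 (2016), 206–227.
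9. S. K. Simić, On the largest eigenvalue of bicyclic graphs, *Publ. Inst. Math. (Beograd)* 46 (1989), 1–6.
10. M. Zhai, H. Lin and J. Shu, Spectral extrema of graphs with fixed size: cycles and complete bipartite graphs, *European J. Combin.* 95 (2021), 103322.
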